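# The optimal rate for inverting the signature of a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Xu reconstruct a $C^{1,\alpha}$ path from its signature up to level $N$, with error $O((N/\log N)^{-\alpha^2/6})$ in the derivative. We give an explicit inversion formula that recovers a $C^s$ curve with error $O(N^{-s})$ in position and $O(N^{1-s})$ in the derivative, up to reparametrization, for every $s>1$. It also inverts all piecewise $C^1$ curves without cusps, and it tolerates exponentially small errors in the data. We then prove that the exponent is optimal, by constructing two curves of bounded $C^s$ norm, at distance at least $c(N\log^4N)^{-s}$, whose signatures agree exactly up to level $N$.

## 1. Introduction

A *curve* is a Lipschitz map $\gamma:[0,L]\to\mathbb R^d$ with $\gamma(0)=0$ and unit Euclidean speed. For a word $w=i_1\cdots i_k$, put
$$S_{t,t'}(w)=\int_{t<t_1<\dots<t_k<t'}d\gamma^{i_1}_{t_1}\cdots d\gamma^{i_k}_{t_k}.$$
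The signature of $\gamma$ is $S=S_{0,L}$. We ask how accurately the numbers $S(w)$, $|w|\le N$, determine $\gamma$.

### Previous results

The full signature determines a path up to tree-like equivalence [HL]. Geng [G] gave a general reconstruction from the full signature, and Medwed [M] recently proved that its asymptotics give the length of any tree-reduced path.

For truncated signatures, the main results are these.

* Lyons and Xu [LX, Theorem 1.4] treat $C^1$ paths, parametrized at constant $\ell^1$ speed. For $C^{1,\alpha}$ paths they obtain error $O(k^{-\alpha^2/2})$ in the derivative from $N\asymp k^3\log k$ levels. This is $O((N/\log N)^{-\alpha^2/6})$. They leave open the extension to piecewise $C^1$ paths [LX, Remark 1.6].
* For piecewise linear paths, the insertion method [CL, FCLB] recovers each slope with error $O(N^{-1/2})$ along a subsequence of levels. Other schemes for piecewise linear and for monotone paths appear in [LX2] and [CDNX].
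* If time is supplied as an extra coordinate, orthogonal polynomial coefficients of the path can be read off the signature [BHS].

To my knowledge, the rate in [LX] is the best known for general $C^{1,\alpha}$ curves, and no matching lower bound was known for any of these smoothness classes.

### New results

For $\sigma=k+\alpha$ with $k\ge 0$ an integer and $0<\alpha\le1$, write $C^\sigma=C^{k,\alpha}$. Its norm is the maximum of the sup norms of the derivatives of order at most $k$ and the $\alpha$-Hölder seminorm of the $k$-th derivative. For $s>1$, let $\mathcal C^s(R)$ be the class of curves with $1/R\le L\le R$ and $\|\gamma'\|_{C^{s-1}}\le R$.

For $0<\kappa\le1$ put $\varepsilon=\kappa^2/100$. Let $\mathcal P(\kappa,\rho,R)$ be the class of curves with $L\le R$ for which $[0,L]$ splits into consecutive intervals $I_j$ of length at least $\rho$, with unit vectors $e_j$ such that
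$$|\gamma'-e_j|\le\varepsilon\ \text{ a.e. on }I_j,\qquad \langle e_j,e_{j+1}\rangle\ge-1+\kappa .$$
By fine subdivision, every piecewise $C^1$ curve whose turning angles are less than $\pi$ lies in such a class. Also $\mathcal C^s(R)\subset\mathcal P(1,\rho,R)$ for some $\rho=\rho(s,R)$. Self-intersections are allowed.

We call numbers $\hat S(w)$, $|w|\le N$, *$(N,\delta)$-data* for $\gamma$ if $|\hat S(w)-S(w)|\le\delta/|w|!$. Exact data correspond to $\delta=0$.

**Theorem 1 (inversion).** Fix $d,\kappa,\rho,R$ and $b>0$. For large $N$, formula (5) below turns any $(N,e^{-bN})$-data for $\gamma\in\mathcal P(\kappa,\rho,R)$ into a polynomial path $\hat g:[-1,1]\to\mathbb R^d$. There is an increasing bi-Lipschitz bijection $u:[0,L]\to[-1,1]$, independent of $N$ and of the data, such that $\gamma_N=\hat g\circ u$ has the following properties.

(a) $\|\gamma_N-\gamma\|_\infty\le C/N$, and $\gamma_N'\to\gamma'$ in $L^1$.

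(b) If $\gamma'$ is continuous with modulus of continuity $\omega$, then
$$\|\gamma_N'-\gamma'\|_\infty+N\|\gamma_N-\gamma\|_\infty\le C\omega_N,\qquad \omega_N:=\omega(1/N)+1/N .$$

(c) If $\gamma\in\mathcal C^s(R)$, the left side in (b) is at most $C_sN^{1-s}$.

(d) If $\gamma$ is $C^s$ near a point $t$, with $s>1$, then $|\gamma_N'(t)-\gamma'(t)|=O(N^{1-s})$.

The constants in (a)–(c) are uniform over the class.

By (d), the slopes of a polygon without cusps are recovered faster than any power of $N$.

To compare with [LX], fix a norm on $\mathbb R^d$. Let $d_1$ be the $L^\infty$ distance between the derivatives of two paths when both are parametrized on $[0,1]$ at constant speed in that norm.

**Theorem 2 (constant speed).** In case (b), for large $N$,
$$d_1(\hat g,\gamma)\le C\big(\omega_N+\omega(\omega_N)\big).$$
For the Euclidean norm, $\omega(\omega_N)$ can be replaced by $\omega(\omega_N^2)$. Uniformly on $\mathcal C^{1+\alpha}(R)$, for every $\alpha>0$,
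$$d_1(\hat g,\gamma)\le \begin{cases}CN^{-\alpha\min(1,\alpha)}&\text{for any norm},\\ CN^{-\alpha\min(1,2\alpha)}&\text{for the Euclidean norm.}\end{cases}$$

So in exactly the setting of [LX], the exponent $\alpha^2/6$ becomes $\alpha^2$.

Let $d_0$ be the Fréchet distance, that is, the uniform distance minimized over reparametrizations.

**Theorem 3 (lower bounds).** Let $d\ge2$, $s>1$, $R\ge3$, and define $d_1$ using the Euclidean or the $\ell^1$ norm. For all large $N$:

(a) There are $\gamma^\pm\in\mathcal C^s(R)$ with identical signatures up to level $N$ such that
$$d_0(\gamma^+,\gamma^-)\ge c(N\log^4N)^{-s},\qquad d_1(\gamma^+,\gamma^-)\ge c(N\log^4N)^{1-s}.$$

(b) For fixed $b>0$, there are $\gamma^\pm\in\mathcal C^s(R)$ with common $(N,e^{-bN})$-data such that $d_0(\gamma^+,\gamma^-)\ge cN^{-s}$ and $d_1(\gamma^+,\gamma^-)\ge cN^{1-s}$.

Given the common data, any method errs by at least half of these distances on one of the two curves. This gives the following.

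**Corollary.** Let $d\ge2$, $s>1$, $R\ge3$. The least worst-case $d_0$ error of any inversion method on $\mathcal C^s(R)$ is

* of exact order $N^{-s}$ for $(N,e^{-bN})$-data;
* between $c(N\log^4N)^{-s}$ and $CN^{-s}$ for exact data.

The same holds for $d_1$, with exponent $1-s$, when $s\ge3/2$ (Euclidean norm) or $s\ge2$ ($\ell^1$ norm).

We use three standard facts: Chen's identity, the shuffle identity $S(w)S(w')=S(w\star w')$, where $\star$ is the shuffle product, and the bound $|S(w)|\le L^{|w|}/|w|!$.

## 2. A clock that the signature can read

If the signature gave the moments $\int t^j\,d\gamma_t$, inversion would be polynomial approximation, as in [BHS]. We construct a substitute for $t$ from the hyperbolic development, which was introduced into this subject in [HL].

In Sections 2 and 3, $\gamma\in\mathcal P(\kappa,\rho,R)$ and $T=\gamma'$. Constants may depend on $d,\kappa,\rho,R,b$. Set
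$$\lambda=\frac4{\varepsilon\rho},\qquad B=e^{\lambda R},\qquad m=\lceil B\log(12/\kappa)\rceil,\qquad Q(x)=-\sum_{k=1}^m\frac{(1-x/B)^k}{k}.$$
Since $xQ'(x)=1-(1-x/B)^m$, we have
$$|xQ'(x)-1|\le\kappa/12\qquad(1\le x\le B).\tag{1}$$

Let $(p,q)\in\mathbb R\times\mathbb R^d$ solve
$$p'=\lambda\langle q,T\rangle,\qquad q'=\lambda pT,\qquad p(0)=1,\quad q(0)=0 .$$
Then $p^2-|q|^2=1$, so $|p'|\le\lambda p$ and $1\le p\le B$. Let $(\bar p,\bar q)$ solve the same system with $-\lambda$ in place of $\lambda$ and with value $(1,0)$ at $t=L$.

Picard iteration gives
$$p(t)=\langle\ell,S_{0,t}\rangle,\qquad \bar p(t)=\langle\ell,S_{t,L}\rangle,\qquad \ell:=\sum_{k\ge0}\lambda^{2k}\sum_{i_1,\dots,i_k}i_1i_1i_2i_2\cdots i_ki_k .\tag{2}$$
In particular $\bar p(0)=p(L)$. Define
$$\tau(t)=Q(p(t))-Q(\bar p(t)),\qquad H=Q(p(L))-Q(1).$$
Thus $\tau(0)=-H$ and $\tau(L)=H$.

**Lemma 4.** Almost everywhere, $\lambda\kappa/4\le\tau'\le3\lambda$.

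*Proof.* The vector $v=q/p$ satisfies $|v|<1$ and $v'=\lambda(T-\langle v,T\rangle v)$. On $I_j$, the function $y=\langle v,e_j\rangle$ therefore satisfies
$$y'\ge\lambda(1-y^2-2\varepsilon).$$
The right side is at least $\lambda\varepsilon$ whenever $|y|\le1-3\varepsilon$.

Suppose $y\ge-1+\kappa/2$ at the left endpoint $t_j$ of $I_j$. This holds on the first interval, since $v(0)=0$. Then
$$y(t)\ge\min\{1-3\varepsilon,\ -1+\kappa/2+\lambda\varepsilon(t-t_j)\}\qquad(t\in I_j).$$
Since $\lambda\varepsilon\rho/2=2$, we have $y\ge1-3\varepsilon$ on the second half of $I_j$. At the right endpoint, $|v-e_j|\le\sqrt{6\varepsilon}\le\kappa/4$, so $\langle v,e_{j+1}\rangle\ge-1+3\kappa/4$. By induction, the supposition holds for every $j$.

Hence $\langle v,T\rangle\ge-1+\kappa/2-\varepsilon$ almost everywhere, and $\langle v,T\rangle\ge1-4\varepsilon$ on the second half of each $I_j$. By time reversal, $\bar v=\bar q/\bar p$ satisfies the same bounds, with first halves in place of second halves. Adding,
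$$\langle v+\bar v,T\rangle\ge\kappa/2-5\varepsilon\ge 9\kappa/20 .$$
Finally,
$$\tau'=\lambda\big(pQ'(p)\langle v,T\rangle+\bar pQ'(\bar p)\langle\bar v,T\rangle\big).\tag{3}$$
By (1), this lies between $\lambda(9\kappa/20-\kappa/6)\ge\lambda\kappa/4$ and $3\lambda$. ∎

So $H$ is bounded above and below by positive constants, and $u=\tau/H$ is a uniformly bi-Lipschitz map of $[0,L]$ onto $[-1,1]$. Put
$$g=\gamma\circ u^{-1},\qquad f=g'=(T/u')\circ u^{-1}.$$

Let $h=Q(\ell)$, where powers are shuffle powers. For a letter $i$, define the formal series
$$A_j^i=\sum_{k=0}^j\binom jk(-1)^{j-k}\;h^{\star k}\,i\,h^{\star(j-k)},$$
where juxtaposition denotes concatenation. We have $\int S_{0,t}(w)S_{t,L}(w')\,d\gamma^i_t=S(wiw')$. Combining this with (2) and the shuffle identity gives
$$\langle A_j^i,S\rangle=\int_0^L\tau^j\,d\gamma^i=H^j\int_{-1}^1x^jf^i(x)\,dx .\tag{4}$$
All these series converge absolutely, by factorial decay.

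## 3. The inversion formula

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $P_k(x)=\sum_jP_{kj}x^j$ be the Legendre polynomials. Set $\hat S(w)=0$ for $|w|>N$, and put $\hat H=Q(\langle\ell,\hat S\rangle)-Q(1)$.

The reconstruction is
$$\boxed{\ \hat f^i(x)=\sum_{k=0}^{2n}\chi\Big(\frac kn\Big)\Big(k+\frac12\Big)P_k(x)\sum_{j=0}^kP_{kj}\frac{\langle A_j^i,\hat S\rangle}{\hat H^j},\qquad \hat g(x)=\int_{-1}^x\hat f\ }\tag{5}$$
with $n=\lfloor c_1N\rfloor$, where $c_1$ is given by the next lemma. We may assume $b\le1$.

By (4), substituting the exact, untruncated signature in (5) would give
$$V_nf=\sum_k\chi(k/n)(k+\tfrac12)P_k\int_{-1}^1fP_k .$$

**Lemma 5.** There is $c_1>0$ such that $\|\hat f-V_nf\|_\infty\le e^{-bN/2}$ for all large $N$.

*Proof.* The coefficient of a word of length $k$ in $\ell^{\star a}$ is at most $(a\lambda)^k$, because each position must be assigned to one of the $a$ factors.

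For $j\le2n$, the series $A^i_j$ is a linear combination of series $\ell^{\star a}i\,\ell^{\star a'}$ with $a,a'\le2mn$. The absolute values of the coefficients of this combination sum to at most $C^n$. So a word of length $k\ge1$ has coefficient at most $C^nk(2mn\lambda)^{k-1}$ in absolute value. Therefore
$$|\langle A_j^i,\hat S-S\rangle|\le C^n d\,e^{-bN}e^{2mn\lambda d}+C^n dR\sum_{k\ge N}\frac{(2mn\lambda dR)^k}{k!}\le e^{C'n-bN}.$$
Here we used $\sum_{k\ge N}x^k/k!\le e^{ex-N}$ for $x\ge0$.

Similarly $|\hat H-H|\le Ce^{-bN}$, so $\hat H\ge H/2$ for large $N$. Since $\sum_j|P_{kj}|\le C^k$, we obtain
$$\|\hat f-V_nf\|_\infty\le e^{C_1n-bN}$$
for all $n\ge1$, with $C_1$ independent of $n$ and $N$. Take $c_1=b/(2C_1)$. ∎

We need two facts from approximation theory. Let $\mathcal E_n(f)_p$ be the $L^p[-1,1]$ distance from $f$ to the polynomials of degree at most $n$.

* **Jackson's theorems** [DL, Ch. 7]. The quantity $\mathcal E_n(f)_p$ is at most a constant times the $L^p$ modulus of continuity of $f$ at $1/n$. Also $\mathcal E_n(f)_\infty\le C_\sigma n^{-\sigma}\|f\|_{C^\sigma}$.
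* **Kernel localization** [DX, §2.6]. The kernel $K_n=\sum_k\chi(k/n)(2k+1)P_k$ satisfies $|K_n(\cos\theta)|\le C_ln^2(1+n\theta)^{-l}$ for $0\le\theta\le\pi$ and every $l$.

Regard $f$ as a function of the height on the unit sphere in $\mathbb R^3$. Then $V_n$ is spherical convolution with $K_n/4\pi$. So $V_n$ is bounded on $L^p$, $1\le p\le\infty$, uniformly in $n$. It is self-adjoint and fixes polynomials of degree at most $n$. Hence
$$\|f-V_nf\|_p\le C\mathcal E_n(f)_p,\qquad \Big|\int\psi\,(f-V_nf)\Big|\le\mathcal E_n(\psi)_1\|f-V_nf\|_\infty\tag{6}$$
for every integrable $\psi$.

**Proof of Theorem 1.** We have $\gamma_N'-\gamma'=u'\cdot(\hat f-f)\circ u$ and $\gamma_N-\gamma=(\hat g-g)\circ u$. Apply (6) with $\psi=\mathbf 1_{[-1,x]}$, for which $\mathcal E_n(\psi)_1\le C/n$. Together with Lemma 5, this gives
$$\|\gamma_N'-\gamma'\|_\infty+N\|\gamma_N-\gamma\|_\infty\le C\mathcal E_n(f)_\infty+CNe^{-bN/2}.\tag{7}$$
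Since $f$ is bounded and $\mathcal E_n(f)_1\to0$, (a) follows.

By (3), $u'=\langle z,T\rangle$, where $z$ is a polynomial in the Lipschitz functions $p,q,\bar p,\bar q$. So in case (b), $f$ has modulus of continuity at most $C(\omega(t)+t)$.

In case (c), the differential equations show that $p,q,\bar p,\bar q$ are bounded in $C^s$. The same then holds for $u$ and $u^{-1}$, so $f$ is bounded in $C^{s-1}$. Jackson's theorems and (7) now give (b) and (c).

In case (d), the same argument shows that $f$ is $C^{s-1}$ near $x=u(t)$. Write $f=f_1+f_2$, where $f_1\in C^{s-1}[-1,1]$ and $f_2$ is bounded and vanishes near $x$. Then $\|f_1-V_nf_1\|_\infty=O(n^{1-s})$. By kernel localization, $V_nf_2(x)=O(n^{-l})$ for every $l$. ∎

**Proof of Theorem 2.** Denote the chosen norm by $\|\cdot\|$. We have $c\le|f|\le C$ and $|\hat f-f|\le C\omega_N$, so $\hat f$ is bounded away from zero for large $N$. Put
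$$\sigma(x)=\int_{-1}^x\|f\|,\qquad \hat\sigma(x)=\int_{-1}^x\|\hat f\|,\qquad \Delta=\sup|\sigma-\hat\sigma|\le C\omega_N .$$
Given $t\in[0,1]$, define $x,\hat x$ by $\sigma(x)=t\sigma(1)$ and $\hat\sigma(\hat x)=t\hat\sigma(1)$. Then $|\sigma(x)-\sigma(\hat x)|\le2\Delta$, so $|x-\hat x|\le C\Delta$.

The constant-speed derivatives at $t$ are $\sigma(1)f(x)/\|f(x)\|$ and $\hat\sigma(1)\hat f(\hat x)/\|\hat f(\hat x)\|$. Since $f/\|f\|=(T/\|T\|)\circ u^{-1}$, we get
$$d_1(\hat g,\gamma)\le C\big(\|\hat f-f\|_\infty+\omega(\Delta)\big).\tag{8}$$
This proves the first claim.

For the Euclidean norm,
$$|\hat f|-|f|=\langle f/|f|,\hat f-f\rangle+O(\omega_N^2).$$
The function $\psi=\mathbf 1_{[-1,x]}f/|f|$ has $\mathcal E_n(\psi)_1\le C\omega_N$. So (6) and Lemma 5 give $\Delta\le C\omega_N^2$.

The stated rates follow for $\alpha\le1$. For $\alpha>1$, use (8) with $\omega(t)\le Ct$ and $\Delta\le C\|\hat f-f\|_\infty\le CN^{-\alpha}$. ∎

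## 4. Lower bounds

We first construct two oscillating graphs whose signatures are exponentially close. We then append short, almost flat tails that make the truncated signatures equal.

There are exponentially many equations to satisfy. The point of the construction is that it uses only $\exp(O(\log^4N))$ small pieces, all travelling from left to right.

It suffices to take $d=2$. Fix $r=\lfloor s\rfloor+1$. In this section, constants $C$ depend only on $s$, and $N$ is large.

From now on, $S(\gamma)$ denotes the signature in the tensor algebra $\mathbb T$ truncated at degree $N$. These signatures form the group $G=\exp\mathfrak g$, where $\mathfrak g\subset\mathbb T$ is the free nilpotent Lie algebra. Let $\delta_t$ be the dilation of $\mathbb T$, which multiplies degree $k$ by $t^k$. The *weight* of a linear combination is the sum of the absolute values of its coefficients.

A *tile* is the graph, traversed from left to right, of a function on a compact interval whose derivatives of orders $0,\dots,r$ are continuous and vanish at both endpoints. Its *size* is the maximum of the length of the interval and the sup norms of these derivatives. Concatenations of tiles are tiles. Dilation by a factor in $[1/4,3/2]$ multiplies size by at most $C$.

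### 4.1 Two oscillating graphs

Let $M\ge\max(N,200)$ and $0<a\le1/M$. For real $\varphi$, consider the tile
$$\gamma_\varphi(x)=\big(x,\ a(1-x^2)^{r+1}\cos(M\operatorname{artanh}x+\varphi)\big),\qquad -1\le x\le1 .$$
For complex $\sigma$ with $|\sigma|\le1/10$, put $v=\tanh\sigma$ and define $\beta_\sigma=(x_\sigma,y_\sigma):[-1,1]\to\mathbb C^2$ by
$$x_\sigma(t)=\frac{t-v}{1-vt},\qquad y_\sigma(t)=a(1-x_\sigma(t)^2)^{r+1}\cos(M\operatorname{artanh}t).$$
We have $|v|\le0.101$, $x_\sigma'=(1-v^2)/(1-vt)^2$ and $1-x_\sigma^2=(1-t^2)x_\sigma'$. Hence, for $0\le k\le r$,
$$|x_\sigma'-1|\le\tfrac13,\qquad |x_\sigma^{(k)}|\le C,\qquad |y_\sigma^{(k)}(t)|\le CaM^k(1-t^2)^{r+1-k}.\tag{9}$$

The next lemma uses the familiar principle that averaging errors for analytic data are exponentially small.

**Lemma 6.** The difference $S(\gamma_\pi)-S(\gamma_0)$ is a complex linear combination of at most $4N+2$ elements $S(\beta_\sigma)$, $|\sigma|\le1/10$, with weight at most $4Ne^{-M/20}$.

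*Proof.* The function $F(\varphi)=S(\gamma_\varphi)$ is a trigonometric polynomial $\sum_{|j|\le N}F_je^{ij\varphi}$.

For real $\sigma$ we have $\operatorname{artanh}x_\sigma(t)=\operatorname{artanh}t-\sigma$. So $\beta_\sigma$ is a reparametrization of $\gamma_{M\sigma}$, and $F(M\sigma)=S(\beta_\sigma)$. Both sides are holomorphic in $\sigma$, so the identity holds for all $|\sigma|\le1/10$.

For $j\neq0$, discrete Fourier inversion gives
$$F_j=\frac1{2N+1}\sum_{k=0}^{2N}e^{-ij\varphi_k}F(\varphi_k),\qquad \varphi_k=\frac{2\pi k}{2N+1}-i\operatorname{sgn}(j)\frac M{20}.$$
Here $|\varphi_k/M|\le1/10$ and $|e^{-ij\varphi_k}|\le e^{-M/20}$. Finally, $F(\pi)-F(0)=-2\sum_{j\text{ odd}}F_j$. ∎

**Lemma 7.** For $0<\eta<1$, each $S(\beta_\sigma)$ is a complex linear combination of at most $(N+1)^4$ signatures of tiles of size at most $C\eta$, with weight at most $(M/\eta)^{CN}$.

*Proof.* Consider the paths
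$$\beta^z=\big(z_1\operatorname{Re}x_\sigma+z_2\operatorname{Im}x_\sigma,\ z_3\operatorname{Re}y_\sigma+z_4\operatorname{Im}y_\sigma\big).$$
The signature $S(\beta^z)$ is a polynomial of degree at most $N$ in $z$. It equals $S(\beta_\sigma)$ at $z=(1,i,1,i)$.

Put $\zeta=(\eta/M)^{r+1}$, and take $z$ in the box
$$[\eta/2,\eta]\times[0,\eta/2]\times[0,\zeta]^2 .$$
By (9), the first coordinate of $\beta^z$ has derivative between $\eta/6$ and $2\eta$, and its higher derivatives up to order $r$ are $O(\eta)$. So $\beta^z$ traces the graph of a function on an interval of length $O(\eta)$. For $k\le r$, the $k$-th derivative of this function vanishes at the endpoints and is bounded by $C\zeta(M/\eta)^k\le C\eta$.

Now apply Lagrange interpolation, with $N+1$ equally spaced nodes on each side of the box. The weight is at most $\big((N+1)(2N/\zeta)^N\big)^4\le(M/\eta)^{CN}$. ∎

### 4.2 From linear combinations to products

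**Lemma 8.** Let $n\ge2$ and $K\ge1$, and let $c_1,\dots,c_n\in[-K,K]$. There are real numbers $a_l,a_l'$, $1\le l\le n$, of absolute value at most $Kn^{Cn}$, such that
$$\sum_l\big(a_l^j-(a_l')^j\big)=c_j\qquad(1\le j\le n).$$

*Proof.* Put $\Phi(x)=\prod_{l=1}^n(x-l)$ and $t=\big(8K2^n(n+1)^{2n}\big)^{-1}$. Let $\Psi$ be the polynomial part of the Laurent expansion at infinity of
$$\Phi(x)\exp\Big(-\sum_{j=1}^n\frac{c_jt^j}{jx^j}\Big).$$
It is monic of degree $n$. The absolute values of the coefficients of $\Psi-\Phi$ sum to at most $(n+1)!\,(e^{2Kt}-1)\le4Kt(n+1)^n$.

At the points $\frac12,\frac32,\dots,n+\frac12$ we therefore have $|\Psi-\Phi|<2^{-n}\le|\Phi|$. Since $\Phi$ alternates in sign at these points, $\Psi$ has $n$ real roots $\xi_l\in(0,n+1)$.

Comparing coefficients of $x^{-j}$ in $\log(\Psi/\Phi)$ gives $\sum_l(\xi_l^j-l^j)=c_jt^j$ for $j\le n$. Take $a_l=\xi_l/t$ and $a_l'=l/t$. ∎

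Call a polynomial map $U:\mathbb R\to G$ *admissible* if $U(0)=1$ and the coefficient of $\theta^j$ in $U(\theta)$ has only components of tensor degree at least $j$. Admissibility is preserved by products, inverses and rescalings of $\theta$. The map $\theta\mapsto e^{\theta X}$ is admissible for $X\in\mathfrak g$.

The next lemma is a product formula in the spirit of Suzuki's [S]. Each step doubles the order of accuracy, and this keeps the number of factors small.

**Lemma 9.** If $W$ is admissible and $X=W'(0)$, then $e^X$ is a product of at most $e^{C\log^2N}$ factors $W(\theta_i)^{\pm1}$, with $\theta_i$ real and $|\theta_i|\le N^{CN}$.

*Proof.* Suppose $U$ is admissible and $U(\theta)\equiv e^{\theta X}\pmod{\theta^k}$, where $2\le k\le N$. We construct a product $U^+$ of at most $Ck^2$ factors $U(t\theta)^{\pm1}$, with $|t|\le k^{Ck}$, such that $U^+\equiv e^{\theta X}\pmod{\theta^{2k}}$.

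All congruences below are modulo $\theta^{2k}$. To this order, multiplying elements of the form $1+O(\theta^k)$ adds their nonconstant parts. Write
$$U(\theta)e^{-\theta X}\equiv1+E(\theta),\qquad E(\theta)=\sum_{j=k}^{2k-1}\theta^jE_j .$$

*Step 1: extract the error.* Put $Y(\theta)=U(2\theta)U(\theta)^{-2}$. Then
$$Y(\theta)\equiv1+E(2\theta)-E(\theta)-e^{\theta\operatorname{ad}X}E(\theta)\equiv1+\sum_{j=k}^{2k-1}\theta^jY_j,$$
where
$$Y_j=(2^j-2)E_j-\sum_{l=1}^{j-k}\frac{(\operatorname{ad}X)^l}{l!}E_{j-l}.$$
Solving this triangular system gives
$$E_j=\sum_{i=k}^j\psi_{ji}(\operatorname{ad}X)^{j-i}Y_i,\qquad \sum_i|\psi_{ji}|\le4 .$$
The bound follows by induction, since $2^j-2\ge2$ and $1+4(e-1)\le8$.

*Step 2: replace commutators by conjugations.* For $0\le l,\nu<k$, let $v_{l\nu}$ be the $l$-th derivative at $0$ of the Lagrange basis polynomial of the node $\nu$ among the nodes $0,\dots,k-1$. Then $|v_{l\nu}|\le k^{2k}$ and $\sum_\nu v_{l\nu}e^{\nu z}=z^l+O(z^k)$. Substituting $z=\theta\operatorname{ad}X$ gives
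$$E(\theta)\equiv\sum_{\nu=0}^{k-1}e^{\nu\theta\operatorname{ad}X}\sum_{i=k}^{2k-1}c_{\nu i}\theta^iY_i,\qquad c_{\nu i}=\sum_{l=0}^{2k-1-i}\psi_{i+l,i}\,v_{l\nu},$$
with $|c_{\nu i}|\le k^{Ck}$.

*Step 3: cancel the error.* For each $\nu$, apply Lemma 8 with $n=2k-1$ to the numbers $c_{\nu i}$, extended by zero for $i<k$. This gives
$$Z_\nu(\theta):=\prod_lY(a_l\theta)Y(a_l'\theta)^{-1}\equiv1+\sum_ic_{\nu i}\theta^iY_i .$$
Modulo $\theta^{2k}$, conjugating $Z_\nu$ by $U(\nu\theta)$ is the same as conjugating it by $e^{\nu\theta X}$. Hence
$$U^+(\theta):=\Big(\prod_{\nu=0}^{k-1} U(\nu\theta)Z_\nu(\theta)^{-1}U(\nu\theta)^{-1}\Big)U(\theta)\equiv(1-E)(1+E)e^{\theta X}\equiv e^{\theta X}.$$
This $U^+$ has the required form.

*Step 4: iterate.* Start with $U=W$ and $k=2$, and repeat until the order exceeds $N$. By admissibility, the final congruence is an equality. Taking products over the powers of two $k\le N$, the number of factors is at most $\prod Ck^2\le e^{C\log^2N}$, and the rescalings are at most $\prod k^{Ck}\le N^{2CN}$. Set $\theta=1$. ∎

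### 4.3 Removing inverses

The inverse of a tile runs backwards and would create a cusp. We remove inverses using the following result on reconstruction from subsequences.

**Theorem (Dudík–Schulman [DS]).** There are two distinct binary words of the same length $\Lambda\le e^{C\log^2N}$ in which every word of length at most $N$ occurs equally often as a subsequence.

The theorem is usually stated for subsequences of length exactly $N$. The shorter lengths follow by double counting.

The next lemma is a quantitative form of Ore's construction of a group of fractions.

**Lemma 10.** Let $\Sigma\subset G$. Every product of at most $2^j$ elements of $\Sigma\cup\Sigma^{-1}$ equals $PQ^{-1}$, where $P$ and $Q$ are products of at most $\Lambda^j$ elements of $\Sigma$.

*Proof.* Substitute arbitrary $g,h\in G$ for the two letters in the Dudík–Schulman words, and expand in $g-1$ and $h-1$. The coefficients are the subsequence counts, and monomials of length greater than $N$ vanish. So the two products are equal.

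Cancelling the common prefix gives $gU=hV$, where $U$ and $V$ are products of fewer than $\Lambda$ factors from $\{g,h\}$. Thus $g^{-1}h=UV^{-1}$.

Now induct on $j$; the case $j=0$ is trivial. Write the two halves of the product as $P_1Q_1^{-1}$ and $P_2Q_2^{-1}$, and write $Q_1^{-1}P_2=UV^{-1}$ as above. The product equals $(P_1U)(Q_2V)^{-1}$. The bound on the lengths has been multiplied by at most $\Lambda$. ∎

### 4.4 Exact correction

**Proposition 11.** There is a constant $C_3$ with the following property. For $M=C_3N\log^4N$ and $N$ large, there are tiles $\pi^\pm$ of size at most $Ce^{-\log^4N}$ such that
$$S(\gamma_0)S(\pi^+)=S(\gamma_\pi)S(\pi^-).$$

*Proof.* Leave $\eta\in(0,1)$ and $M$ free for now. Call a real linear combination *small* if it has at most $N^C$ terms and weight at most $e^{-M/20}(M/\eta)^{CN}$. The constant $C$ may grow from line to line, but it does not depend on $\eta$ or $M$.

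Let $D$ be the linear map of $\mathbb T$ that multiplies degree $k$ by $k$. Each of the maps
$$g\mapsto g^{-1},\qquad g\mapsto\log g,\qquad g\mapsto(Dg)g^{-1}$$
is the restriction to $G$ of a linear map of $\mathbb T$. Indeed, each coordinate is a polynomial in the coordinates of $g$, with monomials of total word length at most $N$, and the shuffle identity makes such a polynomial linear.

Call the third linear map $\Theta$. Differentiating its defining identity along $g=e^{tZ}$ at $t=0$ shows that $\Theta(Z)=DZ$ for $Z\in\mathfrak g$.

*Step 1: represent the discrepancy.* Define $X\in\mathfrak g$ by
$$e^X=S(\gamma_0)^{-1}S(\gamma_\pi)=1+S(\gamma_0)^{-1}\big(S(\gamma_\pi)-S(\gamma_0)\big).$$
Apply Lemmas 6 and 7 to the difference, and Lemma 7 to $S(\gamma_0)=S(\beta_0)$. Take real parts of the coefficients and use the linearity of inversion. This shows that $e^X-1$ is a small combination of elements $g_i=S(\alpha_i)^{-1}S(\alpha_i')$, where $\alpha_i,\alpha_i'$ are tiles of size at most $C\eta$.

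By the linearity of $\log$, $X$ is the same combination of the elements $\log g_i$. Expanding the logarithmic series writes $\log g_i$ as a combination of $1,g_i,\dots,g_i^N$ with weight at most $2^{N+1}$.

Next,
$$D^{-1}X=\int_0^1t^{-1}\delta_tX\,dt\in\mathfrak g .$$
The integrand is a polynomial of degree less than $N$. Interpolating it at $N+1$ equally spaced nodes $t_k\in[1/2,1]$ writes $D^{-1}X$ as a combination of the $\delta_{t_k}X$ with weight at most $N^{CN}$.

Applying $\Theta$, we obtain a small combination
$$X=\Theta(D^{-1}X)=\sum_\nu c_\nu(Dh_\nu)h_\nu^{-1}.$$
Each $h_\nu$ has the form $\delta_{t_k}(g_i^j)$ with $j\le N$. So it is a product of at most $2N$ signatures, or inverse signatures, of tiles of size at most $C\eta$.

*Step 2: turn the sum into a product.* The family
$$W(\theta)=\prod_\nu\delta_{1+c_\nu\theta}(h_\nu)\,h_\nu^{-1}$$
is admissible, and $W'(0)=X$. Apply Lemma 9, and suppose that
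$$|c_\nu\theta_i|\le\tfrac12\qquad\text{for all }\nu,i.\tag{10}$$
Then $e^X$ is a product of at most $e^{C\log^2N}$ signatures, or inverse signatures, of tiles of size at most $C\eta$.

Apply Lemma 10 with $j=O(\log^2N)$. It gives $e^X=S(\pi^+)S(\pi^-)^{-1}$, where each of $\pi^\pm$ is a concatenation of at most $K=e^{C_2\log^4N}$ such tiles. The constant $C_2\ge1$ does not depend on $\eta$ or $M$.

*Step 3: choose the parameters.* Take $\eta=K^{-2}$. Then $\pi^\pm$ have size at most $C/K$. With $M=C_3N\log^4N$,
$$|c_\nu\theta_i|\le\exp\big(-M/20+CN(\log M+2C_2\log^4N)\big).$$
So (10) holds for large $N$, provided $C_3$ is large enough. Rearranging $S(\gamma_0)^{-1}S(\gamma_\pi)=S(\pi^+)S(\pi^-)^{-1}$ finishes the proof. ∎

### 4.5 Proof of Theorem 3

Take $a=c_0M^{-s}$, where $c_0>0$ is a small constant.

For (a), take $M$ as in Proposition 11. Let $\gamma^+$ be $\gamma_0$ followed by $\pi^+$, and let $\gamma^-$ be $\gamma_\pi$ followed by $\pi^-$. By Chen's identity, their signatures agree up to level $N$.

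For (b), take $\gamma^+=\gamma_0$, $\gamma^-=\gamma_\pi$ and $M=C_4N$. By (9), the paths $\beta_\sigma$ have bounded length. So Lemma 6 gives
$$|S(\gamma^+)(w)-S(\gamma^-)(w)|\le4Ne^{-M/20}C^N/|w|!\qquad(|w|\le N).$$
This is at most $e^{-bN}/|w|!$ if $C_4=C_4(b,s)$ is large. The truncated signature of $\gamma^+$ is then $(N,e^{-bN})$-data for both curves.

The remaining checks are the same in both cases. Write $\eta'=Ce^{-\log^4N}$ for the bound on the size of the tails.

*Regularity.* The two curves are graphs over the same interval, because their first signature levels agree. By (9) at $\sigma=0$, the $k$-th derivative of the oscillating part is $O(c_0M^{k-s})$ for $k\le r$. Interpolating between consecutive derivatives shows that the graph functions have $C^s$ norm $O(c_0+\eta')$. For small $c_0$ and large $N$, their arclength parametrizations, translated to start at $0$, therefore lie in $\mathcal C^s(3)\subset\mathcal C^s(R)$.

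*Position.* Before this common translation, $\gamma^+$ passes through $(0,a)$, while $\gamma^-$ is a $1$-Lipschitz graph through $(0,-a)$. Hence
$$d_0(\gamma^+,\gamma^-)\ge a=c_0M^{-s}.$$

*Derivative.* At $x_0=\tanh(\pi/2M)$, the two slopes are opposite and have absolute value at least $aM/2$. The oscillating parts are mirror images, so both curves reach $x_0$ after the same length, in either norm. Their total lengths differ by $O(\eta')$. So the constant-speed parametrizations reach $x_0$ at times that differ by $O(\eta')$. The derivatives of these parametrizations are $CM$-Lipschitz. Hence
$$d_1(\gamma^+,\gamma^-)\ge caM-CM\eta'\ge c'M^{1-s}.\qquad∎$$

## 5. What remains open

Formula (5) uses the a priori bounds $\kappa,\rho,R$, much as [LX] uses a bound on the modulus of continuity. Our constants grow exponentially in $R/(\kappa^2\rho)$, so the improvement is in the rate as $N\to\infty$. No claim is made about performance at small $N$.

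For exact data, a logarithmic gap remains between the upper and lower bounds. For the constant-speed distance $d_1$, the optimal exponent is not determined when $s<3/2$ (Euclidean norm) or $s<2$ ($\ell^1$ norm). Theorem 2 still improves the exponent of [LX] in those ranges, by a factor of at least six.

## References

[BHS] B. Barancikova, Z. Huang, C. Salvi, *SigDiffusions: score-based diffusion models for time series via log-signature embeddings*, arXiv:2406.10354.

[CDNX] J. Chang, N. Duffield, H. Ni, W. Xu, *Signature inversion for monotone paths*, Electron. Commun. Probab. 22 (2017), no. 42.

[CL] J. Chang, T. Lyons, *Insertion algorithm for inverting the signature of a path*, arXiv:1907.08423.

[DL] R. DeVore, G. Lorentz, *Constructive Approximation*, Springer, 1993.

[DS] M. Dudík, L. Schulman, *Reconstruction from subsequences*, J. Combin. Theory Ser. A 103 (2003), 337–348.

[DX] F. Dai, Y. Xu, *Approximation Theory and Harmonic Analysis on Spheres and Balls*, Springer, 2013.

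[FCLB] A. Fermanian, J. Chang, T. Lyons, G. Biau, *The insertion method to invert the signature of a path*, arXiv:2304.01862.

[G] X. Geng, *Reconstruction for the signature of a rough path*, arXiv:1508.06890.

[HL] B. Hambly, T. Lyons, *Uniqueness for the signature of a path of bounded variation and the reduced path group*, Ann. of Math. 171 (2010), 109–167.

[LX] T. Lyons, W. Xu, *Inverting the signature of a path*, J. Eur. Math. Soc. 20 (2018), 1655–1687; arXiv:1406.7833.

[LX2] T. Lyons, W. Xu, *Hyperbolic development and inversion of signature*, J. Funct. Anal. 272 (2017), 2933–2955.

[M] F. Medwed, *Recovering the length of a path from its signature*, arXiv:2611.08030.

[S] M. Suzuki, *General theory of fractal path integrals with applications to many-body theories and statistical physics*, J. Math. Phys. 32 (1991), 400–407.
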